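\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Pc}{\mathcal{P}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Examples}[Theorem]{Examples}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{Reciprocity and $\delta$-vectors of volume four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hibi, Higashitani and Li determined the $\delta$-vectors
$(\delta_0,\ldots,\delta_d)$ of integral polytopes with
$\sum_{i=0}^d\delta_i=4$ and showed that simplices realize all of them.
We give a short proof of their theorem in which the only quoted results are
Ehrhart's theorem and the reciprocity law. It needs no Hermite normal forms,
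no list of the simplices of volume four, and neither Stanley's nor Hibi's
inequalities.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on $\delta$-vectors}
Throughout, $\Pc\subset\RR^d$ is a $d$-dimensional polytope with vertices in
$\ZZ^d$. Write $i(\Pc,n)$ for the number of integer points of $n\Pc$, and
$i^*(\Pc,n)$ for the number of those in its interior. Ehrhart's theorem and
the reciprocity law (see \cite[Chapters 3 and 4]{BR}) say that there are
integers $\delta_0=1,\delta_1,\ldots,\delta_d$ with
\begin{equation}\label{series}
\sum_{n\ge0}i(\Pc,n)t^n=\frac{\sum_{j=0}^d\delta_jt^j}{(1-t)^{d+1}},
\qquad
\sum_{n\ge1}i^*(\Pc,n)t^n=\frac{\sum_{j=0}^d\delta_jt^{d+1-j}}{(1-t)^{d+1}}.
\end{equation}
These integers form the \emph{$\delta$-vector} of $\Pc$, and
$\delta_\Pc(t)=\sum_j\delta_jt^j$ is its \emph{$\delta$-polynomial}.
Their sum is the normalized volume of $\Pc$. Comparing coefficients of $t$
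in the first series shows that $\Pc$ has $d+1+\delta_1$ integer points.

\subsection{Main result: a short proof for $\sum_{i=0}^d\delta_i=4$}
Hibi, Higashitani and Nagazawa \cite{HHN} showed that for $d\ge3$ the
inequalities of Stanley \cite{Stanley} and Hibi \cite{Hibi}, together with
$\delta_1\ge\delta_d$, characterize the $\delta$-vectors of volume at most
$3$, and that this fails in volume $4$. The characterization in volume $4$
is due to Hibi, Higashitani and Li \cite[Theorem 5.1]{HHL}, and we reprove it
in full as Theorem \ref{main}. It amounts to the following: for
$1\le a\le b\le c\le d$, the polynomial $1+t^a+t^b+t^c$ occurs in dimension
$d$, and then occurs for a simplex, exactly when
\begin{equation}\label{short}
c\le a+b\qquad\text{and}\qquad
\bigl(\,b+c\le d+1\ \text{ or }\ 2b\le a+c\le d+1\,\bigr).
\end{equation}

The proof in \cite{HHL} develops an algorithm for the $\delta$-vector of a
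Hermite normal form, solves the resulting floor equations for three families
of matrices, and compares the twelve families of solutions with the
inequalities of Stanley and Hibi in four cases.

\subsection{Approach: the largest exponent}
We obtain all of \eqref{short} by looking at the term $t^c$. By reciprocity
it yields an interior integer point of $(d+1-c)\Pc$. Translation by this
point gives $c\le a+b$, and a count of sums of vertices gives $b+c\le d+1$
unless $\Pc$ is a simplex. For a simplex, $t^c$ comes from an element $w$ of a
group of order four, and the two alternatives in \eqref{short} correspond to
the possibilities for $-w$. A single family of simplices proves the converse.

Several ingredients come from earlier work. The group of a simplex is
classical; see \cite{BH}. Higashitani \cite{Hig} paired its elements with
their inverses to study prime volumes. The closest work is that of Hibi and
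Tsuchiya \cite{HT}, who take the theorem of \cite{HHL} as an input and classify
the polytopes of volume at most $4$. The multiplicities in our Proposition
\ref{construct} appear in their list of groups \cite[Section 3.3]{HT}, and the
parallelogram in our Lemma \ref{nonsimplex} appears in their treatment of
non-spanning polytopes. Lemma \ref{translate} is a case of Stanley's
inequalities, and its proof is a counting version of his comparison of a ring
with its canonical module. Lemma \ref{nonsimplex} can also be deduced from
Hibi's inequalities. Our contribution is to isolate three statements which
suffice for necessity and to prove each of them directly.

\subsection{Structure of this paper}
Section 2 constructs the simplices. Section 3 proves the three restrictions.
Section 4 states the theorem in its original form and deduces it.

\section{The $\delta$-vector of a simplex}

Let $\Pc$ be a simplex with vertices $v_0,\ldots,v_d$. The set
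\[
\Lambda=\Bigl\{x\in[0,1)^{d+1}:\ \sum_{j=0}^d x_j(v_j,1)\in\ZZ^{d+1}\Bigr\}
\]
is a group under coordinatewise addition modulo $1$. The \emph{height} of
$x\in\Lambda$ is the integer $\hgt(x)=\sum_jx_j$. Integer points of $n\Pc$
correspond to the vectors $\lambda\in\RR_{\ge0}^{d+1}$ with sum $n$ for which
$\sum_j\lambda_j(v_j,1)$ is integral. Each such $\lambda$ is uniquely the sum
of an element of $\Lambda$ and a nonnegative integer vector. This gives the
standard formula
\begin{equation}\label{box}
\delta_\Pc(t)=\sum_{x\in\Lambda}t^{\hgt(x)}.
\end{equation}
Put $\supp(x)=\{j:x_j\ne0\}$. The $j$th coordinate of the inverse $-x$ is
$1-x_j$ for $j\in\supp(x)$ and is $0$ otherwise. Hence
\begin{equation}\label{inverse}
\hgt(x)+\hgt(-x)=|\supp(x)|\le d+1.
\end{equation}

\begin{Proposition}\label{construct}
Let $p,q,r$ be positive integers with $p\le r\le p+q$ and
$2q\le p+r\le d+1$. Then $1+t^p+t^q+t^r$ is the $\delta$-polynomial of an
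integral simplex of dimension $d$.
\end{Proposition}

\begin{proof}
Take a vector $m=(m_0,\ldots,m_d)$ in which $1$, $2$, $3$ occur
\[
q+r-p,\qquad p+r-2q,\qquad p+q-r
\]
times respectively, and whose other entries are $0$. This is possible, since
the three numbers are nonnegative and have sum $p+r\le d+1$. The first is
positive, so we may take $m_d=1$. The entries of $m$ have sum $4p$, and
exactly $2q$ of them are odd.

Consider the simplex whose vertices are $v_0=0$, the unit vectors
$v_j=e_j$ for $1\le j\le d-1$, and $v_d=(-m_1,\ldots,-m_{d-1},4)$. We have
\[
\sum_jx_j(v_j,1)=
\bigl(x_1-m_1x_d,\ \ldots,\ x_{d-1}-m_{d-1}x_d,\ 4x_d,\ x_0+\cdots+x_d\bigr).
\]
Since $4$ divides $\sum_jm_j$, this vector is integral exactly when
$x\equiv km/4$ modulo $\ZZ^{d+1}$ for some $k\in\{0,1,2,3\}$. For $k=1$ the
height is $4p/4=p$, for $k=2$ it is $2q/2=q$, and for $k=3$ it is
$(p+r)-p=r$ by \eqref{inverse}. Now apply \eqref{box}.
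\end{proof}

\section{Restrictions on $\delta$-vectors with $\sum_{i=0}^d\delta_i=4$}

In this section $\delta_\Pc(t)=1+t^a+t^b+t^c$ with
$1\le a\le b\le c\le d$, and $\ell=d+1-c\ge1$. The second series in
\eqref{series} becomes
\begin{equation}\label{interior}
\sum_{n\ge1}i^*(\Pc,n)t^n
=\frac{t^\ell\,(1+t^{c-b}+t^{c-a}+t^c)}{(1-t)^{d+1}}.
\end{equation}
In particular $\ell\Pc$ has an interior integer point. Fix one and call it $z$.

\subsection{All polytopes}

\begin{Lemma}\label{translate}
One has $c\le a+b$.
\end{Lemma}

\begin{proof}
The translate $z+a\Pc$ lies in the interior of $(\ell+a)\Pc$, so
\[
i^*(\Pc,\ell+a)\ge i(\Pc,a)>\binom{a+d}{d},
\]
where the strict inequality comes from the term $t^a$ of $\delta_\Pc(t)$.
If $c-b>a$, then \eqref{interior} gives $i^*(\Pc,\ell+a)=\binom{a+d}{d}$,
a contradiction.
\end{proof}

\subsection{Simplices}

\begin{Lemma}\label{simplex}
If $\Pc$ is a simplex, then $b+c\le d+1$ or $2b\le a+c\le d+1$.
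\end{Lemma}

\begin{proof}
By \eqref{box} we can write $\Lambda=\{0,u,v,w\}$, where $u,v,w$ have heights
$a,b,c$. If $-w\ne u$, then $\hgt(-w)\ge b$, and \eqref{inverse} gives
$b+c\le d+1$. If $-w=u$, then $w$ has order $4$, so $v=2w=-v$. Thus
$\supp(v)\subset\supp(w)$, and \eqref{inverse} gives
\[
2b=|\supp(v)|\le|\supp(w)|=a+c\le d+1.\qedhere
\]
\end{proof}

\subsection{Non-simplices}

\begin{Lemma}\label{nonsimplex}
If $\Pc$ is not a simplex, then $b+c\le d+1$.
\end{Lemma}

\begin{proof}
Suppose not, so that $\ell<b$. Then $b\ge2$ and $\delta_1\le1$, so $\Pc$ has
at most $d+2$ integer points. It has at least $d+2$ vertices. Hence $a=1$,
and the integer points of $\Pc$ are its vertices $v_0,\ldots,v_{d+1}$. None of
them is interior, so $2\le\ell<b$. By \eqref{series},
\begin{equation}\label{count}
i(\Pc,n)=\binom{n+d}{d}+\binom{n-1+d}{d}\qquad\text{for }1\le n\le\ell.
\end{equation}
In particular $i(\Pc,2)=\binom{d+3}{2}-1$, so two of the $\binom{d+3}{2}$
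sums $v_j+v_k$ with $j\le k$ coincide. A vertex is not the midpoint of two
other points of $\Pc$, so four distinct vertices are involved, say
\[
v_0+v_{d+1}=v_1+v_2.
\]
Up to a scalar this is the only affine dependence among the $d+2$ vertices,
because they affinely span $\RR^d$.

Write a point of $\ell\Pc$ as $\sum_j\lambda_jv_j$ with $\lambda_j\ge0$ and
$\sum_j\lambda_j=\ell$. Subtract $\min(\lambda_0,\lambda_{d+1})$ from
$\lambda_0$ and $\lambda_{d+1}$, and add it to $\lambda_1$ and $\lambda_2$.
We get an expression of the same point with
$\min(\lambda_0,\lambda_{d+1})=0$, which we call \emph{reduced}. It is unique,
since the dependence is. Among the reduced expressions with integer
coefficients, $\binom{\ell+d}{d}$ have $\lambda_0=0$ and
$\binom{\ell-1+d}{d}$ have $\lambda_0\ge1$. By \eqref{count} they account for
every integer point of $\ell\Pc$, including $z$.

Being interior, $z$ has an expression with all $\lambda_j>0$, and reduction
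does not decrease $\lambda_1,\ldots,\lambda_d$. In the reduced expression of
$z$ these $d$ coefficients are therefore positive integers. So
$\ell\ge d\ge b$, a contradiction.
\end{proof}

\section{The classification of $\delta$-vectors with $\sum_{i=0}^d\delta_i=4$}

\begin{Theorem}[{\cite[Theorem 5.1]{HHL}}]\label{main}
For integers $1\le a\le b\le c\le d$, the following are equivalent.
\begin{enumerate}
\item[(i)] Some $d$-dimensional integral polytope in $\RR^d$ has
$\delta$-polynomial $1+t^a+t^b+t^c$.
\item[(ii)] Some $d$-dimensional integral simplex in $\RR^d$ has this
$\delta$-polynomial.
\item[(iii)] One has $c\le a+b$, $a+c\le d+1$ and
$b\le\lfloor(d+1)/2\rfloor$, and at least one of $2b\le a+c$ and
$b+c\le d+1$ holds.
\end{enumerate}
\end{Theorem}

\begin{proof}
Each of the two alternatives in \eqref{short} implies $a+c\le d+1$ and
$2b\le d+1$. So (iii) is equivalent to \eqref{short}.

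Clearly (ii) implies (i), and (i) implies \eqref{short} by Lemmas
\ref{translate}, \ref{simplex} and \ref{nonsimplex}. Finally, assume
\eqref{short}. Proposition \ref{construct} applies with $(p,q,r)=(b,a,c)$ if
$b+c\le d+1$, and with $(p,q,r)=(a,b,c)$ if $2b\le a+c\le d+1$. This gives (ii).
\end{proof}

\begin{Examples}
We revisit the vectors considered at the end of \cite{HHL}.

(a) For $(1,0,1,1,0,1,0)$ we have $d=6$ and $(a,b,c)=(2,3,5)$, so the second
alternative in \eqref{short} holds. The vector is realized by the simplex with
vertices $0,e_1,\ldots,e_5$ and $(-1,-1,-1,-1,-2,4)$.

(b) For $(a,b,c)=(2,4,5)$ we have $2b>a+c$, so \eqref{short} requires $d\ge8$.
This excludes $(1,0,1,0,1,1,0,0)$, as first shown in \cite[Example 1.2]{HHN}.
For $d=8$, the simplex with vertices $0,e_1,\ldots,e_7$ and
$(-1,-2,-2,-2,-2,-2,-3,4)$ has $\delta$-vector $(1,0,1,0,1,1,0,0,0)$.
\end{Examples}

\begin{Remark}
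The proof also explains the two alternatives. If $b+c>d+1$, then $\Pc$ is a
simplex and its group is cyclic, with generators of heights $a$ and $c$.
The group $(\ZZ/2\ZZ)^2$ and the non-simplices always fall under
$b+c\le d+1$, which is why they need not be classified.
\end{Remark}

\begin{thebibliography}{9}

\bibitem{BH}
V. Batyrev and J. Hofscheier, Lattice polytopes, finite abelian subgroups in
$\mathrm{SL}(n,\mathbb{C})$ and coding theory, arXiv:1309.5312.

\bibitem{BR}
M. Beck and S. Robins, \emph{Computing the Continuous Discretely},
2nd ed., Springer, New York, 2015.

\bibitem{Hibi}
T. Hibi, A lower bound theorem for Ehrhart polynomials of convex polytopes,
\emph{Adv. Math.} \textbf{105} (1994), 162--165.

\bibitem{HHL}
T. Hibi, A. Higashitani and N. Li, Hermite normal forms and $\delta$-vector,
arXiv:1009.6023.

\bibitem{HHN}
T. Hibi, A. Higashitani and Y. Nagazawa, Ehrhart polynomials of convex
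polytopes with small volumes, arXiv:0904.3606.

\bibitem{HT}
T. Hibi and A. Tsuchiya, Classification of lattice polytopes with small
volumes, arXiv:1708.00413.

\bibitem{Hig}
A. Higashitani, Ehrhart polynomials of integral simplices with prime volumes,
\emph{Integers} \textbf{14} (2014), \#A45.

\bibitem{Stanley}
R. P. Stanley, On the Hilbert function of a graded Cohen--Macaulay domain,
\emph{J. Pure Appl. Algebra} \textbf{73} (1991), 307--314.

\end{thebibliography}

\end{document}
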